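\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ovt}{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Modular operators with absolutely continuous spectrum]{Characterization of modular operators with absolutely continuous spectrum}
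\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which positive operators are modular operators of von Neumann algebras? We answer this question for operators that are absolutely continuous on the orthogonal complement of one fixed vector. Such an operator is modular if and only if it is unitarily equivalent to its inverse and its spectrum is $[0,\infty)$, and the algebra can then be taken to be the hyperfinite factor $R_\infty$ of type III$_1$. In particular, $R_\infty$ has a state whose modular group has simple Lebesgue spectrum. If a singular continuous part is allowed, symmetry is the only restriction on the absolutely continuous part. As a consequence, we determine the logarithms of modular operators of type III$_1$ factors, of arbitrary spectral type, up to trace class perturbations.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

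Tomita--Takesaki theory attaches a modular operator $\Delta$ and a modular conjugation $J$ to a von Neumann algebra with a cyclic and separating vector. The inverse problem of modular theory asks for the von Neumann algebras, if any, having prescribed modular objects (see \cite[Section A.10]{Sch}). It was studied by Wollenberg for factors of type I and by Boller for semifinite factors (see \cite{Bo} and its references). In those cases $\Delta=h\,Jh^{-1}J$ for a positive operator $h$ affiliated with the factor, and the problem reduces to one about $h$. No such formula is available in type III.

We consider the existence part of the problem at the opposite extreme, that of {\em ergodic} states, meaning faithful normal states with trivial centralizer. The first examples are due to Herman and Takesaki \cite{HT}. Longo \cite{Lo} showed that an algebra $\M\neq\C$ with an ergodic state is a factor of type III$_1$, and Marrakchi and Vaes \cite{MV} proved that the generic state on any type III$_1$ factor with separable predual is ergodic. For an ergodic state, $\Delta$ has continuous spectrum apart from the simple eigenvalue $1$. These results do not say which spectral types and multiplicities occur. The standard absolutely continuous examples, which come from quasi-free states, have Lebesgue spectrum of infinite multiplicity, and we know of no earlier absolutely continuous example of finite multiplicity.

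In ergodic theory, the corresponding question contains Banach's problem on simple Lebesgue spectrum, a solution of which was recently given in \cite{OAI}. That result concerns commutative algebras, where modular groups are trivial, and it is not used here.

All Hilbert spaces and preduals below are separable. An {\em admissible triple} $(\Delta,J,\xi)$ on $H$ consists of a non-singular positive self-adjoint operator $\Delta$, an antiunitary involution $J$ and a unit vector $\xi$ with
\[ J\Delta J=\Delta^{-1},\qquad \Delta\xi=J\xi=\xi . \]
It is {\em realized} by a von Neumann algebra on $H$ if $\xi$ is cyclic and separating for that algebra, with modular objects $\Delta$ and $J$. We prove three theorems.

\begin{theorem}\label{thA}
Let $(\Delta,J,\xi)$ be an admissible triple on $H\neq\C\xi$, and assume that $\Delta$ is absolutely continuous on $H\ominus\C\xi$. The following are equivalent:
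\begin{enumerate}
\item The triple is realized by a von Neumann algebra.
\item $\Sp(\Delta)=[0,\infty)$.
\item The triple is realized by a hyperfinite factor of type III$_1$.
\end{enumerate}
\end{theorem}

Thus $\log\Delta$ can have Lebesgue spectrum of multiplicity one on $H\ominus\C\xi$. Every non-empty subset of $\{1,2,\ldots,\infty\}$ occurs as its set of multiplicities. It can also be absolutely continuous and yet be carried by a set of arbitrarily small Lebesgue measure.

\begin{theorem}\label{thB}
For every even Borel function $m:\R\to\{0,1,\ldots,\infty\}$ there is an ergodic state $\phi$ on the hyperfinite type III$_1$ factor $R_\infty$ such that the absolutely continuous part of $\log\Delta_\phi$ has multiplicity function $m$.
\end{theorem}

\begin{theorem}\label{thC}
For a self-adjoint operator $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is unitarily equivalent to $\log\Delta_\phi+T$, where $\phi$ is a faithful normal state on a factor of type III$_1$ and $T=T^*$ is of trace class.
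\item $\Sp(A)=\R$, and the absolutely continuous parts of $A$ and $-A$ are unitarily equivalent.
\item Statement $(1)$ holds with $\phi$ an ergodic state on $R_\infty$ and with $\|T\|_1$ arbitrarily small.
\end{enumerate}
\end{theorem}

Theorem \ref{thA} becomes false if ``absolutely continuous'' is replaced by ``continuous'', and the perturbation in Theorem \ref{thC} cannot be omitted (Example \ref{exsing}). We do not determine which singular spectra are realized exactly, nor do we classify the algebras realizing a given triple.

We use the following known facts.

\medskip\noindent{\bf 1.4.} We represent $\M$ in its standard form on $L^2(\M)$, with conjugation $J$ \cite{Ha1}. A faithful normal state $\phi$ is implemented by a unique vector $\xi_\phi$ in the natural cone, and $\phi\mapsto\xi_\phi$ is a homeomorphism onto its range. We put $L_\phi=\log\Delta_\phi$, so that $JL_\phi J=-L_\phi$. An isomorphism of von Neumann algebras canonically identifies their standard forms.

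\medskip\noindent{\bf 1.5.} The factor $R_\infty$ is the unique hyperfinite factor of type III$_1$ (Connes \cite{Co} and Haagerup \cite{Ha2}). It is an infinite tensor product of matrix algebras with respect to faithful states. Moreover, $\N\ovt R_\infty\cong R_\infty$ for every hyperfinite factor $\N$ (see \cite[Lemma 3.8]{HM}).

\medskip\noindent{\bf 1.6.} On a factor of type III$_1$, the unitary orbit of any normal state is norm dense in the set of normal states (Connes and St{\o}rmer \cite{CS}).

\medskip\noindent{\bf 1.7.} The faithful normal states on $\M$ form a Polish space. If one of them is ergodic and $\M\neq\C$, then $\M$ is a factor of type III$_1$ (see \cite[Section 2]{MV}). On such a factor, $\Sp(\Delta_\phi)=[0,\infty)$ for every faithful normal state $\phi$.

\medskip
The plan of the paper is as follows. In Section 2 we approximate a state on $R_\infty$, together with finitely many vectors, by matrices written in a random eigenbasis of a density matrix. If the $i$-th eigenvalue is multiplied by $e^{y_i}$, where $y$ is a random vector, then the spectral measure of the $(i,j)$ matrix entry becomes a translate of the law of $y_i-y_j$. In Section 3 we show that the fine structure of all these laws can be prescribed simultaneously, although there are many more differences than variables. This is the mechanism that lowers the multiplicity. Section 4 combines the two steps and proves Theorems \ref{thA} and \ref{thB}. Section 5 contains Theorem \ref{thC} and the singular example.

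Splitting off tensor factors with prescribed states by norm-small changes of the state is a technique used by Haagerup and Musat \cite[proof of Theorem 3.5]{HM}. The combination of {\bf 1.6} with Baire's theorem appears in \cite{MV}. We apply Baire's theorem to pairs consisting of a state and an intertwining isometry. The idea of obtaining absolutely continuous spectrum by averaging over frequencies is classical, the basic example being the map $(x,y)\mapsto(x+y,y)$ of the torus.

\section{Matrix models and random eigenbases}

Put $\M=R_\infty$ and $H=L^2(\M)$. All states are faithful and normal. We write $(R,\tau)$ for the hyperfinite II$_1$ factor and $|S|$ for the Lebesgue measure of $S\subseteq\R$.

For a matrix algebra $B$, we identify a state with its density $\rho$, and $L^2(B)$ with $B$ equipped with the Hilbert--Schmidt norm. Then $\xi_\rho=\rho^{1/2}$, $Jx=x^*$ and $L_\rho x=[\log\rho,x]$. We denote by $x^\lambda$ the component of $x$ in $\ker(L_\rho-\lambda)$. The first lemma is standard.

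\begin{lemma}\label{lemcont}
If $\phi_n\to\phi$ in norm, then $f(L_{\phi_n})\to f(L_\phi)$ strongly for every bounded continuous function $f$ on $\R$.
\end{lemma}

\begin{proof}
For $x\in\M$ we have
\[ (1+\Delta_{\phi_n}^{1/2})^{-1}(x\xi_{\phi_n}+Jx^*\xi_{\phi_n})=x\xi_{\phi_n}. \]
The vectors $x\xi_\phi+Jx^*\xi_\phi$ are dense, since $\M\xi_\phi$ is a core for $\Delta_\phi^{1/2}$. Hence $(1+\Delta_{\phi_n}^{1/2})^{-1}\to(1+\Delta_\phi^{1/2})^{-1}$ strongly, which gives the assertion for $f\in C_0(\R)$. For general $f$, apply this case to $g$ and $fg$, where $g\in C_0(\R)$, and use the density of the vectors $g(L_\phi)\eta$, $\eta\in H$.
\end{proof}

\begin{defi}
Let $\phi$ be a state on $\M$ and let $\eta_0,\ldots,\eta_q\in H$. A {\em $\delta$-model} of $(\phi;\eta_0,\ldots,\eta_q)$ is a tuple $(\N,\psi;x_0,\ldots,x_q)$ with the following properties. The algebra $\N$ is a hyperfinite factor, $\psi$ is a state on it, and $x_l\in L^2(\N)$. Moreover, for some identification $\M=\N\ovt\Q$ with $\Q\cong R_\infty$ and some state $\chi$ on $\Q$,
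\[ \|\xi_\phi-\xi_\psi\otimes\xi_\chi\|<\delta,\qquad \|\eta_l-x_l\otimes\xi_\chi\|<\delta\quad(0\leq l\leq q). \]
\end{defi}

\begin{lemma}\label{lemabs}
For every $\delta>0$ there is a $\delta$-model in which $\N$ is a matrix algebra. If $(\N,\psi;(x_l))$ is a $\delta$-model and $\psi_1$ is a state on a hyperfinite factor $\N_1$, then $(\N\ovt\N_1,\psi\otimes\psi_1;(x_l\otimes\xi_{\psi_1}))$ is a $\delta$-model.
\end{lemma}

\begin{proof}
By {\bf 1.5} and {\bf 1.6}, $\phi$ is arbitrarily close to a product state for some decomposition of $\M$ as an infinite tensor product of matrix algebras. Taking sufficiently many tensor factors proves the first statement. By the same two facts, there are identifications $\Q=\N_1\ovt\Q$ under which $\xi_\chi$ is arbitrarily close to $\xi_{\psi_1}\otimes\xi_\chi$. This proves the second statement, because the defining inequalities are strict.
\end{proof}

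Given $0<\eps<1$ and $\lambda\in\eps\Z$, put
\[ \Lambda_\lambda(s)=\max\{0,\,1-|s-\lambda|/\eps\},\qquad \kappa_\lambda=\eps^{-1}\Lambda_\lambda . \]
Each $\kappa_\lambda$ is a probability density, and $\sum_\lambda\Lambda_\lambda=1$.

\begin{lemma}\label{lemlattice}
Assume that $J\eta_0=\eta_0$, and let $\gamma>0$. There is a $3\eps$-model $(B,\rho;x_0,\ldots,x_q)$ such that $B$ is a matrix algebra, $x_0=x_0^*$, $\Sp(L_\rho)\subseteq\eps\Z$ and $\sum_{\lambda\in\eps\Z}\|G_\lambda-\Gamma_\lambda\|_1<\gamma$, where
\[ G_\lambda=\big(\langle x_l^\lambda,x_k^\lambda\rangle\big)_{k,l=1}^q,\qquad
\Gamma_\lambda=\big(\langle\Lambda_\lambda(L_\phi)\eta_l,\eta_k\rangle\big)_{k,l=1}^q . \]
\end{lemma}

\begin{proof}
Take matrix $\delta$-models with $\delta\to0$, and replace $x_0$ by its self-adjoint part. By Lemma \ref{lemcont}, the positive matrices $\Gamma'_\lambda=(\langle\Lambda_\lambda(L_\rho)x_l,x_k\rangle)_{k,l}$ converge to $\Gamma_\lambda$. Also,
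\[ \sum_\lambda\Tr\Gamma'_\lambda=\sum_{l=1}^q\|x_l\|^2\longrightarrow\sum_\lambda\Tr\Gamma_\lambda . \]
We can therefore fix an $\eps$-model with $\sum_\lambda\|\Gamma'_\lambda-\Gamma_\lambda\|_1<\gamma$.

Write $\rho=\sum_ie^{a_i}e_{ii}$, and tensor this model with $M_d(\C)$ and its tracial state. Replace the resulting density by the normalization of
\[ \sum_i\sum_{t=0}^{d-1}e^{b_{it}}\,e_{ii}\otimes e_{tt},\qquad b_{it}=\eps\lfloor a_i/\eps+t/d\rfloor, \]
leaving the vectors unchanged. Since $|b_{it}-a_i|<\eps$, the square root of the density moves by at most $e^\eps-1<2\eps$, so we obtain a $3\eps$-model. As $d\to\infty$, the proportion of $t$ with $b_{it}-b_{jt}=\lambda$ tends to $\Lambda_\lambda(a_i-a_j)$. Hence $G_\lambda\to\Gamma'_\lambda$. Only a fixed finite set of $\lambda$ is involved, so any large $d$ will do.
\end{proof}

By a {\em random eigenbasis} of a density matrix we mean the union of independent, Haar distributed orthonormal bases of its eigenspaces.

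\begin{lemma}\label{lemhaar}
Let $\sigma$ be a density in a matrix algebra $B_0$. Let $(u_j)$ be a random eigenbasis of
\[ \rho=\sigma^{\otimes N}\otimes N^{-1}1\in B_0^{\otimes N}\otimes M_N(\C), \]
with $\rho u_j=\rho_ju_j$. If $Y\in B_0$ acts in the first tensor factor, then
\[ \E\sum_j\rho_j\,|\langle Yu_j,u_j\rangle-\Tr(\sigma Y)|^2\leq 2\|Y\|^2/N . \]
\end{lemma}

\begin{proof}
For a uniformly distributed unit vector $u\in\C^D$ and $A\in M_D(\C)$,
\[ \E\langle Au,u\rangle=\frac{\Tr A}{D},\qquad \E|\langle Au,u\rangle|^2=\frac{|\Tr A|^2+\Tr A^*A}{D(D+1)} . \]
All eigenspaces of $\rho$ have dimension at least $N$. So the variance of $\langle Yu_j,u_j\rangle$ is at most $\|Y\|^2/N$.

Let $\bar Y$ be the average of the $N$ copies of $Y-\Tr(\sigma Y)1$. The spectral projections of $\rho$ commute with permutations of the first $N$ tensor factors. Therefore $\E\langle Yu_j,u_j\rangle-\Tr(\sigma Y)=\E\langle\bar Yu_j,u_j\rangle$, and
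\[ \sum_j\rho_j|\E\langle\bar Yu_j,u_j\rangle|^2\leq\Tr(\rho\bar Y^*\bar Y)\leq\|Y\|^2/N .\qedhere \]
\end{proof}

For the rest of this section, fix $q\geq1$ and a Borel function $p:\R\to\{0,\ldots,q\}$ vanishing off $[1/q,q]$. Let $P_a\in M_q(\C)$ be the projection onto the first $a$ coordinates. Let $\zeta=J\zeta\in H$ have norm at most $1$, and assume that $\eta_1,\ldots,\eta_q\in H$ satisfy
\begin{equation}\label{eqgram}
\big(\langle f(L_\phi)\eta_l,\eta_k\rangle\big)_{k,l}=\int_\R f(s)P_{p(s)}\,ds,\qquad f\in C_0(\R).
\end{equation}

Fix $0<\delta<1/5$. For $\lambda\in\eps\Z$, put $p_\lambda=a$ if $1\leq a\leq q$ and
\begin{equation}\label{eqpl}
|\{s:|s-\lambda|<\eps,\ p(s)\neq a\}|\leq\delta\eps,
\end{equation}
and put $p_\lambda=0$ if there is no such $a$. By the Lebesgue density theorem and dominated convergence,
\[ \sum_\lambda\|\Gamma_\lambda-\eps P_{p_\lambda}\|_1\leq q\int\sum_\lambda\Lambda_\lambda(s)1_{\{p(s)\neq p_\lambda\}}\,ds\longrightarrow0\qquad(\eps\to0). \]
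Fix $\eps<\min\{\delta,1/q\}$ for which the left-hand side is less than $\delta^2/3$. Then $p_\lambda\geq1$ implies $\lambda>0$.

Suppose that $\rho\in M_n(\C)$ has eigenvalues $\rho_1,\ldots,\rho_n$ with $\lambda_{ij}:=\log(\rho_i/\rho_j)\in\eps\Z$. Call the pair $(i,j)$ {\em active} if $p_{\lambda_{ij}}\geq1$. Call it {\em passive} if $i\neq j$ and neither $(i,j)$ nor $(j,i)$ is active. A measurable family of orthonormal bases $(u_j(\omega))$ on a probability space $\Omega$, with $\rho u_j=\rho_ju_j$, gives an identification
\begin{equation}\label{eqid}
\begin{gathered}
L^2(\Omega;L^2(M_n(\C)))=L^2(\Omega\times\{1,\ldots,n\}^2),\\
x(\omega,i,j)=\langle x(\omega)u_j(\omega),u_i(\omega)\rangle .
\end{gathered}
\end{equation}
We regard matrices as constant functions on $\Omega$.

\begin{prop}\label{propframes}
There are a $3\delta$-model $(M_n(\C),\rho;z,x_1,\ldots,x_q)$ of $(\phi;\zeta,\eta_1,\ldots,\eta_q)$, with $z=z^*$ and all $\lambda_{ij}\in\eps\Z$, and a family of eigenbases on a standard probability space $(\Omega,\mathbb P)$, for which the following holds.

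There is a finite set $\G$, and for each $g\in\G$ there are
\begin{itemize}
\item a point $\lambda_g\in\eps\Z$ with $p_g:=p_{\lambda_g}\geq1$,
\item a number $w_g>0$ and a unitary matrix $b^g\in U(p_g)$,
\item unit vectors $v_{g,a}$ in the space $(\ref{eqid})$, supported on sets $Y_{g,a}$, $1\leq a\leq p_g$,
\end{itemize}
such that:
\begin{enumerate}
\item[$(a)$] Up to null sets, the $Y_{g,a}$ partition $\Omega\times\{\text{active pairs}\}$, and $\lambda_{ij}=\lambda_g$ on $Y_{g,a}$.
\item[$(b)$] $\sum_{g:\lambda_g=\lambda}w_g\leq\eps$ for every $\lambda$.
\item[$(c)$] $\|x_l-\tilde x_l\|<2\delta$, where $\tilde x_l=\sum_{g:p_g\geq l}w_g^{1/2}\sum_ab^g_{la}v_{g,a}$.
\item[$(d)$] Let $z''$ be the restriction of $z$ to the passive pairs. There are $z'\in\operatorname{span}\{v_{g,a}\}$ and $\alpha\in\C$, with $\|z'\|\leq2$ and $|\alpha|\leq2$, such that
\[ \|z-z'-z'^*-z''-\alpha\rho^{1/2}\|<3\delta . \]
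\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: the model.} Apply Lemma \ref{lemlattice} with $\gamma=\delta^2/3$, and call the resulting algebra and density $B_0$ and $\sigma$. Use Lemma \ref{lemabs} to pass to the model with density $\rho=\sigma^{\otimes N}\otimes N^{-1}1$, where $N\geq q$, and take a random eigenbasis. We have $z=X_0\rho^{1/2}$ and $x_l^\lambda=X_l^\lambda\rho^{1/2}$, where $X_0,X_l^\lambda\in B_0$ do not depend on $N$.

Define a linear map $T_{\lambda j}$ on $\C^q$ by $T_{\lambda j}e_l=x_l^\lambda u_j$. Its range lies in $\ker(\rho-e^\lambda\rho_j)$, and
\[ (T_{\lambda j}^*T_{\lambda j})_{kl}=\rho_j\langle(X_k^\lambda)^*X_l^\lambda u_j,u_j\rangle,\qquad (G_\lambda)_{kl}=\Tr\big(\sigma(X_k^\lambda)^*X_l^\lambda\big). \]
Only finitely many $X_l^\lambda$ are non-zero, and $\sum_\lambda\|G_\lambda-\eps P_{p_\lambda}\|_1<2\delta^2/3$. By Lemma \ref{lemhaar}, for large $N$,
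\begin{equation}\label{eqcol}
\E\sum_{\lambda,j}\|T_{\lambda j}^*T_{\lambda j}-\eps\rho_jP_{p_\lambda}\|_1<\delta^2 .
\end{equation}
The same lemma, applied to $X_0$, shows that for large $N$ the restriction of $z$ to the pairs $(j,j)$ is within $\delta$ of $\alpha\rho^{1/2}$, where $\alpha=\langle z,\rho^{1/2}\rangle$. Fix such an $N$, and note that $|\alpha|\leq\|z\|\leq2$.

\smallskip
{\em Step 2: unitary invariance.} If $\ker(\rho-e^\lambda\rho_j)\neq0$, this space has dimension at least $q$. We can then write $T_{\lambda j}=W_{\lambda j}|T_{\lambda j}|$, where $W_{\lambda j}$ is an isometry of $\C^q$ into this space and is a Borel function of $u_j$. Put
\[ T'_{\lambda j}=(\eps\rho_j)^{1/2}W_{\lambda j}P_{p_\lambda}. \]
If the kernel is zero, put $T'_{\lambda j}=0=T_{\lambda j}$. Define $x'_l(\omega,i,j)=\langle T'_{\lambda j}e_l,u_i\rangle$, where $\lambda=\lambda_{ij}$. This vanishes unless $l\leq p_\lambda$. The Powers--St{\o}rmer inequality $\|A^{1/2}-B^{1/2}\|_2^2\leq\|A-B\|_1$ and (\ref{eqcol}) give
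\begin{equation}\label{eqps}
\sum_l\|x_l-x'_l\|^2=\E\sum_{\lambda,j}\|T_{\lambda j}-T'_{\lambda j}\|_2^2<\delta^2 .
\end{equation}

Fix a value $\lambda$ taken by $\lambda_{ij}$ on active pairs, and put $d=p_\lambda$. On the set $Y_\lambda=\Omega\times\{(i,j):\lambda_{ij}=\lambda\}$, consider the function
\[ c=(x'_1,\ldots,x'_d)=(\eps\rho_j)^{1/2}\big(\langle W_{\lambda j}e_l,u_i\rangle\big)_{l=1}^d\in\C^d . \]
Since $\lambda\neq0$, the vector $u_i$ is independent of $u_j$, and it is uniformly distributed on the unit sphere of its eigenspace. Hence $c\neq0$ almost everywhere, and for each $(i,j)$ the law of $c$ is $U(d)$-invariant.

Let $\mu=|c|^2(\mathbb P\times\text{counting measure})$ on $Y_\lambda$. For fixed $j$, the sum of $|c|^2$ over $i$ is $d\eps\rho_j$ or $0$. So $\mu$ has mass $dw$ for some $w\leq\eps$. Its image under $c/|c|$ is $dw$ times the uniform probability measure on the sphere.

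\smallskip
{\em Step 3: grouping the entries into orthonormal bases.} Replace $\Omega$ by $\Omega\times[0,1]$. Partition $U(d)$ into finitely many Borel sets $D$ of positive Haar measure and of diameter at most $\delta'$, and choose $b^D\in D$. Let $\gamma_{D,a}$ be $w$ times the image of Haar measure on $D$ under $b\mapsto be_a$. The measures $\gamma_{D,a}$ add up to the image of $\mu$ under $c/|c|$, so their densities with respect to that image form a partition of unity. Using the extra coordinate, we can thus partition $Y_\lambda$ into sets $Y_{D,a}$ such that $\mu|_{Y_{D,a}}$ has image $\gamma_{D,a}$. In particular, $w_D:=\mu(Y_{D,a})$ does not depend on $a$, and
\begin{equation}\label{eqdir}
\big|c-|c|\,b^De_a\big|\leq\delta'|c|\qquad\text{a.e. on }Y_{D,a}.
\end{equation}

Choose a finite partition $\mathcal F$ of $Y_\lambda$ such that $z/|c|$ is within $\delta'$, in $L^2(\mu)$, of an $\mathcal F$-measurable function. For $g=(\lambda,D,F_1,\ldots,F_d)$ with $F_a\in\mathcal F$, put
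\[ \lambda_g=\lambda,\qquad b^g=b^D,\qquad w_g=w_D\prod_{a=1}^d\frac{\mu(Y_{D,a}\cap F_a)}{w_D}, \]
and discard those $g$ for which $w_g=0$. For fixed $D$, $a$ and $F$, the numbers $w_g$ with $F_a=F$ add up to $\mu(Y_{D,a}\cap F)$. As $\mu$ has no atoms, we can cut $Y_{D,a}\cap F$ into sets $Y_{g,a}$ with $\mu(Y_{g,a})=w_g$. Put
\[ v_{g,a}=w_g^{-1/2}\,|c|\,1_{Y_{g,a}} . \]

Do this for each of the finitely many $\lambda$. Then $(a)$ and $(b)$ hold. For $\delta'$ small enough, $(c)$ follows from (\ref{eqps}) and (\ref{eqdir}). Let $z'$ be the orthogonal projection of $z$ onto the span of the $v_{g,a}$. For $\delta'$ small enough, $z'$ is within $\delta$ of the restriction of $z$ to the active pairs. Since $z=z^*$, the vector $z'^*$ is within $\delta$ of its restriction to the reversed pairs. Together with Step 1, this proves $(d)$.
\end{proof}

\section{Measures on a cube with prescribed laws of differences}

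Let $\cR$ be a set of ordered pairs containing exactly one of $(i,j)$ and $(j,i)$ whenever $1\leq i<j\leq n$, and no other pairs. For $r=(i,j)\in\cR$, let $\lambda_r\in\eps\Z$ and put
\[ \ell_r(y)=\lambda_r+y_i-y_j,\qquad y\in\R^n . \]
Under the uniform probability measure on $C=[0,\eps]^n$, the form $\ell_r$ has density $\kappa_{\lambda_r}$. Both lemmas below rest on the fact that the linear parts of the forms $\ell_r$ and the coordinates $y_i$ are pairwise non-proportional. Norms of measures are total variation norms, and densities on $\R$ are identified with measures.

\begin{lemma}\label{lemthick}
Let $\cR_0\subseteq\cR$ and $\gamma>0$. Let $Z\subseteq\R$ be a Borel set that meets every non-empty open interval in positive measure. There is an absolutely continuous probability measure $\nu$ on $C$ such that
\[ \ell_r\in Z\quad\nu\text{-a.e.}\quad(r\in\cR_0),\qquad \|(\ell_r)_*\nu-\kappa_{\lambda_r}\|<\gamma\quad(r\notin\cR_0). \]
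\end{lemma}

\begin{proof}
We start with the density $w=\prod_i\eps^{-1}1_{[0,\eps]}(y_i)$ and treat the elements $r_0\in\cR_0$ one at a time. At each step, $w$ is a finite product of factors $f\circ\ell$. Here $f\geq0$ is bounded with compact support, and $\ell$ is a coordinate or a form $\ell_r$ with $r\neq r_0$.

Divide $[\lambda_{r_0}-\eps,\lambda_{r_0}+\eps]$ into $N$ equal intervals $I$, and put
\[ f_N=\sum_I\frac{|I|}{|I\cap Z|}1_{I\cap Z},\qquad w_N=(f_N\circ\ell_{r_0})\,w . \]
We claim that $\int w_N\to\int w$, and that $\|(\ell_r)_*((w_N-w)\,dy)\|\to0$ for all $r\neq r_0$. The lemma follows by taking $N$ large at each step and normalizing at the end.

Write $dy=d\sigma_t\,dt$, where $\sigma_t$ is Lebesgue measure on the hyperplane $\{\ell_{r_0}=t\}$, suitably normalized. Given $r\neq r_0$ and a Borel function $h:\R\to[-1,1]$, put
\[ D_h(t)=\int w\cdot(h\circ\ell_r)\,d\sigma_t . \]
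Choose $e\in\R^n$ such that translation by $e$ increases $\ell_{r_0}$ by $1$ and fixes $\ell_r$. Then
\[ |D_h(t+u)-D_h(t)|\leq\int|w(y+ue)-w(y)|\,d\sigma_t(y). \]
For $|u|\leq1$ the integrand vanishes outside a fixed bounded set. Each form $\ell$ occurring in $w$ is non-constant on the hyperplanes. Changing one factor at a time, we therefore bound the integral by a constant times a finite sum of terms $\|f(\cdot+cu)-f\|_{L^1(\R)}$, with constants $c$. This bound is independent of $t$ and $h$, and tends to $0$ with $u$.

So the functions $D_h$ are uniformly equicontinuous. They vanish outside the union of the intervals $I$, and $f_N$ has mean $1$ on each $I$. Hence
\[ \Big|\int(w_N-w)(h\circ\ell_r)\,dy\Big|=\Big|\int(f_N-1)D_h\,dt\Big|\leq2\eps\max_I\operatorname{osc}_ID_h\longrightarrow0, \]
uniformly in $h$. The same argument with $h=1$, where no $r$ is needed, gives the convergence of the masses.
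\end{proof}

\begin{lemma}\label{lemcolour}
Let $\nu$ be an absolutely continuous probability measure on $C$, and let $\gamma>0$. Let $\mathcal F$ be a finite set of bounded Borel functions $F:\R\times[0,1]\to[0,\infty)$ such that $\int_0^1F(s,u)\,du=1$ for all $s$. Then there is a Borel function $U:\R\to[0,1]$ with the following property. For every family $(F_r)_{r\in\cR}$ in $\mathcal F$, there is a probability measure $\nu'\ll\nu$ such that
\[ \big\|(\ell_r)_*\nu'-F_r(\cdot,U(\cdot))\,(\ell_r)_*\nu\big\|<\gamma,\qquad r\in\cR . \]
\end{lemma}

\begin{proof}
Let $U_N$ be the random function that is constant on each interval $[k/N,(k+1)/N)$, with independent values uniformly distributed in $[0,1]$. Fix a family $(F_r)$, and put
\[ f_r(s)=F_r(s,U_N(s)),\qquad \nu_N=\Big(\prod_{r\in\cR}f_r\circ\ell_r\Big)\nu . \]
Fix $r$, put $\mu=(\ell_r)_*\nu$, and disintegrate $\nu=\int\nu^s\,d\mu(s)$ over $\ell_r$. With $\Pi=\prod_{r'\neq r}f_{r'}\circ\ell_{r'}$ we have
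\begin{equation}\label{eqtv}
\|(\ell_r)_*\nu_N-f_r\mu\|\leq\|F_r\|_\infty\int\Big|\int(\Pi-1)\,d\nu^s\Big|\,d\mu(s).
\end{equation}

For $\nu$-almost every $y$, the numbers $\ell_{r'}(y)$ are distinct. For $r'\neq r$, the pair $(\ell_r,\ell_{r'})$ has an absolutely continuous law in $\R^2$. Hence $\ell_{r'}$ has no atoms under $\nu^s$, for $\mu$-almost every $s$. It follows that for $\mu$-almost every $s$ and $\nu^s\times\nu^s$-almost every $(y,y')$, all the numbers
\[ \ell_{r'}(y),\quad\ell_{r'}(y')\qquad(r'\neq r) \]
are distinct. For large $N$ they lie in distinct intervals $[k/N,(k+1)/N)$. Then $\Pi(y)$ and $\Pi(y')$ are independent, and both have mean $1$. By bounded convergence,
\[ \E\int\Big|\int(\Pi-1)\,d\nu^s\Big|^2d\mu(s)=\iiint\E\big[(\Pi(y)-1)(\Pi(y')-1)\big]\,d\nu^s\,d\nu^s\,d\mu\longrightarrow0 . \]
Thus (\ref{eqtv}) tends to $0$ in probability. The same computation with $\nu\times\nu$ and the full product shows that $\nu_N(C)\to1$ in probability.

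There are only finitely many families $(F_r)$ and indices $r$. So for large $N$, one realization $U$ of $U_N$ works for all of them, with $\nu'=\nu_N/\nu_N(C)$.
\end{proof}

\section{States on $R_\infty$ with prescribed modular spectrum}

Fix a Borel function $m:(0,\infty)\to\{0,1,\ldots,\infty\}$, and put
\[ E_l=\{s>0:m(s)\geq l\},\qquad K=\bigoplus_{l\geq1}L^2(E_l). \]
We write $fe_l$ for a function $f$ placed in the $l$-th summand, and $X$ for multiplication by $s$ on $K$. Let $\X$ be the set of pairs $(\phi,V)$, where $\phi$ is a state on $\M$ and $V:K\to H$ is an isometry such that
\[ Ve^{itX}=\Delta_\phi^{it}V,\qquad t\in\R . \]
We use the norm topology for $\phi$ and the strong operator topology for $V$. For $(\phi,V)\in\X$, put
\[ H(\phi,V)=\C\xi_\phi\oplus VK\oplus JVK . \]
The three summands reduce $L_\phi$. They are orthogonal, because they lie in its spectral subspaces for $\{0\}$, $(0,\infty)$ and $(-\infty,0)$, respectively.

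We need one auxiliary state. Let $y$ be a self-adjoint operator affiliated with $R$ whose distribution is standard Gaussian. Let $\psi_0$ be the state on $\N_0=M_2(\C)\otimes R\ovt R$ whose density is proportional to $(e_{11}\otimes e^y+e_{22}\otimes1)\otimes1$. On the vectors $e_{12}\otimes f(y)\otimes x$, the operator $L_{\psi_0}$ acts as multiplication by $y$. Consequently,
\begin{equation}\label{eqreserve}
L^2(\N_0)\ominus\C\xi_{\psi_0}\ \supseteq\ L^2(\R)\otimes\ell^2,
\end{equation}
and $L_{\psi_0}$ is multiplication by the variable on this subspace.

\begin{lemma}\label{lempolish}
The space $\X$ is non-empty and Polish. Every neighbourhood of $(\phi,V)$ contains, for some $q\geq1$ and $\gamma>0$, all $(\phi',V')\in\X$ such that
\[ \|\xi_{\phi'}-\xi_\phi\|<\gamma,\qquad\|V'k_l-Vk_l\|<\gamma\quad(1\leq l\leq q), \]
where $k_l=1_{E_l\cap[1/q,q]}\,e_l$.
\end{lemma}

\begin{proof}
Since $\M\cong\N_0\ovt\M$, (\ref{eqreserve}) shows that $\X\neq\emptyset$. By Lemma \ref{lemcont}, $\X$ is closed in the product of the Polish spaces of states and of isometries. Suppose that $(\phi_n,V_n)\in\X$, $\phi_n\to\phi$ and $V_nk_l\to Vk_l$ for $l\leq q$. By the same lemma, $V_n\to V$ strongly on the closed span of the vectors $e^{itX}k_l$, which is $\bigoplus_{l\leq q}L^2(E_l\cap[1/q,q])$. These subspaces increase with $q$ and have dense union. This gives the last assertion.
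\end{proof}

Call a Borel subset of $(0,\infty)$ {\em thick} if it meets every non-empty open subinterval of $(0,\infty)$ in positive measure. A thick set has thick subsets of arbitrarily small measure, obtained by taking a small piece of it in each rational interval.

\begin{prop}\label{propmain}
Let $Z_0$ be thick, let $\mathcal U\subseteq\X$ be open and non-empty, let $\zeta=J\zeta\in H$, and let $\beta>0$. There are $(\phi',V')\in\mathcal U$, a Borel set $Z\subseteq Z_0$ with $|Z|<\beta$, and a vector $\zeta'$ in the spectral subspace of $L_{\phi'}$ for $Z\cup(-Z)$, such that
\[ \dist(\zeta-\zeta',H(\phi',V'))<\beta . \]
If $Z_0\subseteq E_1$, one can take $\zeta'=0$.
\end{prop}

\begin{proof}
We may assume that $\|\zeta\|\leq1$. Take $(\phi,V)\in\mathcal U$, and choose $q$ and $\gamma$ for the neighbourhood $\mathcal U$ as in Lemma \ref{lempolish}. The vectors $\eta_l=Vk_l$ satisfy (\ref{eqgram}) with $p=\min\{m,q\}1_{[1/q,q]}$, and $\|\eta_l\|\leq\sqrt q$.

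Let $\delta>0$ be small and apply Proposition \ref{propframes}, whose notation we keep. Choose a thick set $Z\subseteq Z_0$ with $|Z|<\delta\eps$. Choose $\cR$ as in Section 3, containing all active pairs, with $\lambda_r=\lambda_{ij}$ for $r=(i,j)$. Let $\cR_0$ be the set of passive pairs in $\cR$.

\smallskip
{\em Step 1: assigning disjoint sets to the elements of $\G$.} For $g\in\G$, write $\kappa_g=\kappa_{\lambda_g}$ and put
\[ A_g=\{s:|s-\lambda_g|\leq(1-\delta)\eps,\ p(s)=p_g,\ s\notin Z\}. \]
Then $\kappa_g\geq\delta/\eps$ on $A_g$. By (\ref{eqpl}),
\begin{equation}\label{eqtail}
\int_{\R\setminus A_g}\kappa_g\leq\delta^2+\delta+\delta<3\delta .
\end{equation}
By $(b)$ we have $\sum_gw_g\kappa_g\leq\sum_\lambda\Lambda_\lambda=1$. After ordering $\G$, we can therefore let $I_g(s)$ be consecutive disjoint subintervals of $[0,1]$, starting at $0$, of lengths $w_g\kappa_g(s)$. Define
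\[ F_g(s,u)=\begin{cases}\dfrac{1_{I_g(s)}(u)}{w_g\kappa_g(s)},&s\in A_g,\\[2ex] 1,&s\notin A_g.\end{cases} \]
These functions have integral $1$ in $u$, and they are bounded by a constant $C_0\geq1$.

Apply Lemma \ref{lemthick} to the set $Z\cup(-Z)$, with tolerance $\delta/C_0$. To the resulting measure, apply Lemma \ref{lemcolour} with $\mathcal F=\{F_g:g\in\G\}\cup\{1\}$ and tolerance $\delta$. Put
\[ S_g=\{s\in A_g:U(s)\in I_g(s)\}. \]
The sets $S_g$ are pairwise disjoint and disjoint from $Z$, and $p=p_g$ on $S_g$. Moreover,
\[ F_g(\cdot,U(\cdot))\,\kappa_g=w_g^{-1}1_{S_g}+\kappa_g1_{\R\setminus A_g}. \]

For $\omega\in\Omega$, let $F_r=F_g$ if $(\omega,r)\in Y_{g,a}$ for some $a$, and let $F_r=1$ if $r\in\cR_0$. Let $\nu_\omega$ be the measure that Lemma \ref{lemcolour} gives for this family. The map $\omega\mapsto\nu_\omega$ is measurable and takes finitely many values. By (\ref{eqtail}) and our choice of tolerances,
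\begin{equation}\label{eqmarg}
\|(\ell_r)_*\nu_\omega-w_g^{-1}1_{S_g}\|\leq5\delta,\qquad(\omega,r)\in Y_{g,a}.
\end{equation}
For $r\in\cR_0$, the measure $(\ell_r)_*\nu_\omega$ is carried by $Z\cup(-Z)$. All these image measures are absolutely continuous.

\smallskip
{\em Step 2: the state.} Give $\Omega'=\Omega\times C$ the measure $d\mathbb P(\omega)\,d\nu_\omega(y)$, and embed $L^\infty(\Omega')$ in $R$ so that $\tau$ restricts to the integral. Define a density in $M_n(\C)\otimes R$, relative to $\Tr\otimes\tau$, by
\[ \rho'(\omega,y)=c_0\sum_i\rho_i\,e^{y_i}\,u_i(\omega)u_i(\omega)^*, \]
where $c_0\in[e^{-\eps},1]$ is the normalizing constant. Then $\|\rho'^{1/2}-\rho^{1/2}\otimes1\|_2\leq e^{\eps/2}-1<\delta$.

By Lemma \ref{lemabs}, our model remains a $3\delta$-model after tensoring with $(R,\tau)$ and $(\N_0,\psi_0)$. Let $\M=M_n(\C)\otimes R\ovt\N_0\ovt\Q$ and $\chi$ be the corresponding identification and state, and put
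\[ \phi'=\rho'\otimes\psi_0\otimes\chi . \]
Then $\|\xi_{\phi'}-\xi_\phi\|<4\delta$. We regard $H_0=L^2(\Omega';L^2(M_n(\C)))$ as a subspace of $H$ by tensoring with $\xi_{\psi_0}\otimes\xi_\chi$. It contains the space (\ref{eqid}) isometrically, as the functions independent of $y$. It is invariant under $J$, which acts as the adjoint, and under $\Delta_{\phi'}^{it}$. In the coordinates $(\omega,y,i,j)$,
\begin{equation}\label{eqmult}
L_{\phi'}|_{H_0}\ \text{ is multiplication by }\ \lambda_{ij}+y_i-y_j .
\end{equation}
By (\ref{eqreserve}), $H_0^\perp$ contains infinitely many orthogonal copies of $L^2(\R)$ on which $L_{\phi'}$ is multiplication by the variable. We call them the {\em spare copies}.

\smallskip
{\em Step 3: the isometry.} By (\ref{eqmult}), the spectral measure of $v_{g,a}$ for $L_{\phi'}$ is the average
\[ \sum_r\int_\Omega|v_{g,a}(\omega,r)|^2\,(\ell_r)_*\nu_\omega\,d\mathbb P(\omega). \]
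By (\ref{eqmarg}), it has a density $d_{g,a}$ with $\|d_{g,a}-w_g^{-1}1_{S_g}\|_1\leq5\delta$. Likewise, the spectral measure of $z''=Jz''$ is absolutely continuous and is carried by $Z\cup(-Z)$. Thus $z''=v_0+Jv_0$, where $v_0=1_{(0,\infty)}(L_{\phi'})z''$ has a spectral density $d_0$ vanishing off $Z$.

The vectors $v_{g,a}$ and $v_0$ have disjoint supports, so they generate orthogonal cyclic subspaces. Hence there are isometries $\Theta_{g,a},\Theta_0:L^2(\R)\to H$ with orthogonal ranges, which intertwine multiplication by $e^{its}$ with $\Delta_{\phi'}^{it}$ and satisfy
\[ \Theta_{g,a}(d_{g,a}^{1/2})=v_{g,a},\qquad\Theta_0(d_0^{1/2})=v_0 . \]
Indeed, the spectral theorem defines each isometry on the set where the density is positive, and on the complement we use a spare copy. The vectors $v_{g,a}-w_g^{-1/2}\Theta_{g,a}1_{S_g}$ are mutually orthogonal. Since $|\sqrt a-\sqrt b|^2\leq|a-b|$, their squared norms are at most $5\delta$. So for all scalars $t_{g,a}$,
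\begin{equation}\label{eqerr}
\Big\|\sum t_{g,a}\big(v_{g,a}-w_g^{-1/2}\Theta_{g,a}1_{S_g}\big)\Big\|\leq\sqrt{5\delta}\,\Big\|\sum t_{g,a}v_{g,a}\Big\| .
\end{equation}

Note that $S_g\subseteq E_l$ for $l\leq p_g$. Define
\begin{align*}
V'(fe_l)&=\sum_{a=1}^{p_g}b^g_{la}\,\Theta_{g,a}f,&& f\in L^2(S_g),\ l\leq p_g,\\
V'(fe_1)&=\Theta_0f,&& f\in L^2(Z\cap E_1).
\end{align*}
This map is isometric, because the matrices $b^g$ are unitary. The rest of $K$ is a direct sum of spaces $L^2(E_l')e_l$ with $E_l'\subseteq E_l$, and we map these into unused spare copies. We obtain a pair $(\phi',V')\in\X$. By the unitarity of $b^g$, the range of $V'$ contains $\Theta_{g,a}L^2(S_g)$ for all $g$ and $a$.

\smallskip
{\em Step 4: the estimates.} Put $k'_l=\sum_{g:p_g\geq l}1_{S_g}e_l$. By $(c)$ we have $\|\eta_l-\tilde x_l\|<5\delta$, so (\ref{eqerr}) gives
\[ \|Vk_l-V'k'_l\|\leq\theta:=5\delta+\sqrt{5\delta}\,(\sqrt q+1). \]
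As $V$ and $V'$ are isometries, $\|k_l\|-\|k'_l\|\leq\theta$. Now $k'_l$ is the restriction of $k_l$ to a subset of its support, and hence
\[ \|k_l-k'_l\|^2=\|k_l\|^2-\|k'_l\|^2\leq2\sqrt q\,\theta . \]
Therefore $\|V'k_l-Vk_l\|\leq\theta+(2\sqrt q\,\theta)^{1/2}$. For small $\delta$, this shows that $(\phi',V')\in\mathcal U$.

By (\ref{eqerr}), $z'$ is within $2\sqrt{5\delta}$ of $V'K$, so $z'^*$ is within $2\sqrt{5\delta}$ of $JV'K$. The vector $\alpha\rho^{1/2}$ is within $2\delta$ of $\C\xi_{\phi'}$. Combining this with $(d)$ and $\|\zeta-z\|<3\delta$, we get
\[ \dist(\zeta-z'',H(\phi',V'))\leq8\delta+4\sqrt{5\delta}. \]
For small $\delta$, the first assertion follows with $\zeta'=z''$. If $Z_0\subseteq E_1$, then $v_0=V'(d_0^{1/2}e_1)$. In that case $z''\in H(\phi',V')$, and we can take $\zeta'=0$.
\end{proof}

Fix a sequence $(\zeta_k)$ of $J$-invariant vectors whose linear span is dense in $H$.

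\begin{proof}[Proof of Theorem \ref{thA}]
Clearly $(3)\Rightarrow(1)$. Assume $(1)$. If $x$ belongs to the centralizer of the vector state of $\xi$, then $x\xi\in\ker\log\Delta=\C\xi$, so $x$ is a scalar. Now $(2)$ follows from {\bf 1.7}.

Assume $(2)$. For a suitable $m$, the restriction of $\log\Delta$ to its spectral subspace for $(0,\infty)$ can be identified with $X$ acting on $K$. The space of the triple is then $\C\xi\oplus K\oplus JK$, and $(2)$ says that $E_1$ is thick. For $j,k\geq1$, the set
\[ \{(\phi,V)\in\X:\dist(\zeta_k,H(\phi,V))<1/j\} \]
is open. It is dense by Proposition \ref{propmain} with $Z_0=E_1$. By Baire's theorem, there is a pair with $H(\phi,V)=L^2(\M)$. The formula
\[ W(t\xi+f+Jf')=t\xi_\phi+Vf+JVf',\qquad t\in\C,\ f,f'\in K, \]
defines a unitary operator carrying $(\Delta,J,\xi)$ to $(\Delta_\phi,J,\xi_\phi)$. Thus $W^*\M W$ realizes the triple.
\end{proof}

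\begin{proof}[Proof of Theorem \ref{thB}]
Form $\X$ using the restriction of $m$ to $(0,\infty)$. Let $\mathcal O_{jk}$ be the set of $(\phi,V)\in\X$ for which there are $\zeta'\in H$ and a continuous function $f$, with compact support $S\subseteq\R\setminus\{0\}$, such that
\[ |S|<1/j,\qquad\dist\big(\zeta_k-f(L_\phi)\zeta',H(\phi,V)\big)<1/j . \]
This set is open by Lemma \ref{lemcont}. To see that it is dense, apply Proposition \ref{propmain} with $Z_0=(0,\infty)$ and $\beta=1/(2j)$. The set $Z\cup(-Z)$ lies in an open set $O\not\ni0$ with $|O|<1/j$, and $\zeta'$ is a limit of vectors $f(L_{\phi'})\zeta'$ with $f\in C_c(O)$.

Take $(\phi,V)\in\bigcap_{j,k}\mathcal O_{jk}$. Let $H_{\rm ac}$ be the absolutely continuous subspace of $L_\phi$, and let $P$ be the projection onto $(H_{\rm ac}\oplus\ker L_\phi)\ominus H(\phi,V)$. It commutes with $L_\phi$. With $f$, $S$ and $\zeta'$ as in the definition of $\mathcal O_{jk}$, the projection $P(1-1_S(L_\phi))$ annihilates both $H(\phi,V)$ and $f(L_\phi)\zeta'$. Hence
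\[ \|P\zeta_k\|\leq1/j+\|1_S(L_\phi)P\zeta_k\| . \]
The spectral measure of $P\zeta_k$ is absolutely continuous on $\R\setminus\{0\}$, so the right-hand side tends to $0$ as $j\to\infty$. Thus $P=0$. This means that $\ker L_\phi=\C\xi_\phi$, so that $\phi$ is ergodic, and that $H_{\rm ac}=VK\oplus JVK$.
\end{proof}

\section{Trace class perturbations and singular spectrum}

For self-adjoint operators, write $A\approx A'$ if for every $\beta>0$ the operator $A$ is unitarily equivalent to $A'+T$ for some $T=T^*$ with $\|T\|_1<\beta$. This is an equivalence relation, and it is compatible with countable direct sums. The next lemma is a version of a theorem of Carey and Pincus \cite{CP}. We give the argument because our operators are unbounded.

\begin{lemma}\label{lemcp}
Let $D$ be a diagonal operator whose eigenvalues $(d_k)$ are dense in $\R$. If $\Sp(A)=\R$, then $A\approx A_{\rm ac}\oplus D$, where $A_{\rm ac}$ is the absolutely continuous part of $A$.
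\end{lemma}

\begin{proof}
By a back-and-forth argument, two dense sequences in $\R$ can be matched bijectively so that the sum of the distances is arbitrarily small. Hence $D\oplus D'\approx D$ for every diagonal self-adjoint $D'$.

Every spectral subspace of $A$ for a non-empty open interval is infinite dimensional. So there are orthonormal vectors $v_k$ with $\sum_k\|(A-d_k)v_k\|<\beta$. Let $P$ be the projection onto their closed span, and put
\[ T_1=\sum_k\langle\,\cdot\,,v_k\rangle(A-d_k)v_k,\qquad T=T_1+T_1^*(1-P). \]
Since $PT_1$ is self-adjoint, so is $T$. Also $\|T\|_1<2\beta$ and $(A-T)v_k=d_kv_k$. Thus $D$ is a direct summand of $A-T$, which gives $A-T\approx(A-T)\oplus D$. As $\beta$ is arbitrary, $A\approx A\oplus D$.

It remains to show that the singular part of $A$ becomes diagonal after an arbitrarily small trace class perturbation. This part is a countable direct sum of multiplication operators $B$ on spaces $L^2(\mu)$, with $\mu$ carried by a compact Lebesgue null set. Choose dyadic lengths $h_k\downarrow0$ such that this set meets $n_k$ dyadic intervals of length $h_k$, where $\sum_kn_kh_k<\beta$. Let $P_k$ be the projection onto the functions that are constant on these intervals, and let $P_0=0$. Then $P_k\uparrow1$ and $\|(1-P_k)BP_k\|_1\leq n_kh_k$. So $B$ is within $2\beta$, in trace norm, of $\sum_k(P_k-P_{k-1})B(P_k-P_{k-1})$. The latter operator is diagonalizable, because its blocks are finite dimensional.
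\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Clearly $(3)\Rightarrow(1)$. A self-adjoint trace class perturbation preserves the essential spectrum and the unitary equivalence class of the absolutely continuous part, by the theorems of Weyl and Kato--Rosenblum (see \cite{Ka}). So $(1)\Rightarrow(2)$ follows from {\bf 1.4} and {\bf 1.7}.

Assume $(2)$. By Theorem \ref{thB}, there is an ergodic state $\phi$ on $R_\infty$ such that $(L_\phi)_{\rm ac}$ is unitarily equivalent to $A_{\rm ac}$. Since $\Sp(L_\phi)=\R$, Lemma \ref{lemcp} gives $A\approx A_{\rm ac}\oplus D\approx L_\phi$.
\end{proof}

\begin{exam}\label{exsing}
Put $N_k=2^{k^2}$. Let $\mu_0$ be the law of $\sum_{k\geq1}a_k/N_k$, where the $a_k$ are independent and uniformly distributed on $\{1,3\}$. Let $\mu$ be a symmetric convex combination, with strictly positive coefficients, of all dyadic rational translates of $\mu_0$ and of its reflection. Then $\mu$ is continuous and has full support, and $e^{i\pi N_ks}\to-1$ for $\mu$-almost every $s$. On $\C\oplus L^2(\mu)$, put
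\[ \Delta=1\oplus e^s,\qquad J(t\oplus f)=\bar t\oplus\overline{f(-\,\cdot)},\qquad\xi=1\oplus0 . \]
This triple is admissible, $\Sp(\Delta)=[0,\infty)$, and $\Delta$ has continuous spectrum on $\xi^\perp$.

Suppose that a von Neumann algebra $\N$ realizes it, and let $\phi$ be the vector state of $\xi$. The unitaries $\Delta^{i\pi N_k}$ converge strongly to $W=1\oplus(-1)$, so $W\N W=\N$. Since $\xi$ is separating, $WxW=2\phi(x)1-x$ for $x\in\N$. If $e\neq0,1$ is a projection in $\N$, then $2\phi(e)1-e$ is a projection, and this forces $\phi(e)=1/2$. That is impossible, because $\N$ is infinite dimensional and so contains three non-zero orthogonal projections. Hence the triple is not realized by any von Neumann algebra.
\end{exam}

\end{document}
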